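\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pone}{\mathbb{P}^{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\hS}{\hat{\Sigma}}
\newcommand{\hf}{\hat{f}}
\newcommand{\hx}{\hat{x}}
\newcommand{\hy}{\hat{y}}
\newcommand{\hmu}{\hat{\mu}}

\begin{document}

\title[Continuity of Lyapunov exponents by a maximum principle]
{Continuity of Lyapunov Exponents for Cocycles with Holonomies by a Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

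\begin{abstract}
Backes, Brown and Butler proved that the Lyapunov exponents of a $GL(2,\R)$-valued cocycle with invariant holonomies over a subshift of finite type are jointly continuous in the cocycle and the measure. We give a short, self-contained proof of their theorem. A maximum principle for arcs of the projective line takes the place of the invariance principle, the analysis of atoms and the energy method.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be an invertible ergodic transformation of a probability space $(X,\mu)$, and let $A\colon X\to GL(2,\R)$ be measurable, with $\|A(x)\|$ and $\|A(x)^{-1}\|$ bounded. The linear cocycle generated by $A$ consists of the matrices $A^0(x)=\Id$ and
\begin{equation}\label{eq:cocycle}
A^n(x)=A(f^{n-1}x)\cdots A(x),\qquad A^{-n}(x)=A^n(f^{-n}x)^{-1}\qquad(n\ge1).
\end{equation}
By the theorem of Oseledets there are numbers $\lambda_-\le\lambda_+$, the \emph{Lyapunov exponents}, such that for almost every $x$ and all $v\neq0$ the length of $A^n(x)v$ has exponential growth rate $\lambda_-$ or $\lambda_+$. They are the basic invariants of nonuniformly hyperbolic dynamics, and one would like to know when they are stable under perturbations of $A$ and $\mu$.

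This paper gives a new proof of the following result, conjectured by Viana \cite[Conjecture 10.12]{V2}. The terminology is explained in Sections \ref{sec:def} and \ref{sec:cor}.

\begin{theorem}[Backes--Brown--Butler \cite{BBB}]\label{thm:intro}
Fix a subshift of finite type and a fully supported ergodic measure with local product structure. Then $\lambda_+$ and $\lambda_-$ are continuous functions on the set of fiber-bunched H\"older cocycles with values in $GL(2,\R)$.
\end{theorem}

Some hypothesis of this kind is needed. The exponents are discontinuous in the $C^0$ topology by the Bochi--Ma\~n\'e theorem \cite{Boc}, and without fiber bunching they can be discontinuous in the H\"older topology \cite{BocV,But}. Fiber bunching enters only through the holonomies that it provides. The main theorem of \cite{BBB} assumes only that the cocycles and their holonomies converge uniformly, and it lets the measure vary as well. That is the statement we prove, as Theorem \ref{mainthm}.

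For i.i.d.\ matrices, continuity goes back to Furstenberg and Kifer \cite{FK} under an irreducibility assumption. The assumption was removed by Bocker and Viana \cite{BocV} in dimension two, and by Avila, Eskin and Viana \cite{AEV} in general. Malheiro and Viana \cite{MV} treated two-dimensional Markov products, and Freijo and Marin \cite{FM} treated certain non-uniformly fiber-bunched cocycles. Moduli of continuity at reducible i.i.d.\ cocycles are obtained in \cite{DK,TV} and, with the coupling methods of \cite{AEV}, in the recent papers \cite{BSTV,Bar}.

The central difficulty is to show that invariant measures of nearby projective cocycles cannot accumulate on an invariant direction $q$ that repels only on average. The proof in \cite{BBB}, the only earlier one we know in this generality, first uses the invariance principle \cite{AV} and the theory of $s$- and $u$-states to make the limit cocycle diagonal. It then treats atomic conditional measures by a case analysis. Non-atomic ones are treated by the energy method of \cite{AEV} and \cite[Chapter 10]{V2}, which repeatedly modifies a family of self-couplings.

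We need none of these steps. The idea is easiest to see for a stationary measure $m$ of an i.i.d.\ product. The mass $m(I)$ of an arc $I\subset\Pone$ is the average of the masses of its preimages. If $I$ is a nondegenerate arc close to $q$ and $s>0$ is small, then $|I|^s$ is strictly larger than its average over these preimages. Hence
\[
m(I)-C|I|^s
\]
cannot attain its maximum at such an arc. But if non-atomic measures converge to a measure with an atom at $q$, and we maximize over the arcs in a fixed small neighborhood of $q$ with $C$ large, then the maximizing arcs are of exactly this kind. Section \ref{sec:max} carries out this argument. No atomic case arises, because we use finite averages of iterates of Lebesgue measure instead of invariant measures.

Several ingredients are borrowed. Passing to a limit measure that charges the slow direction is the scheme of \cite{FK,BocV,BBB}. The change of coordinates in Lemma \ref{lem:straight} is standard \cite{BGV,BBB}. Lemma \ref{lem:equi} adapts the continuity of conditional measures found by Bonatti and Viana \cite{BV} and made uniform in \cite{BBB}. The passage from a logarithm to a small power is classical \cite{LP}. Atoms are also avoided in \cite{AEV}, there by perturbing the law to a generic one. The largest mass of an arc of given length is L\'evy's concentration function. To our knowledge, the use of its penalized maximum to prove continuity is new. The only dynamical results quoted in the proof of Theorem \ref{mainthm} are the ergodic theorems of Birkhoff, Kingman and Oseledets.

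\section{Definitions and statement of main theorem}\label{sec:def}

The setting is that of \cite[Section 2]{BBB}.

\subsection{Subshifts of finite type}
Let $\hS\subset\{1,\dots,\ell\}^{\mathbb Z}$ be the set of sequences $\hx=(x_n)$ allowed by a $0$--$1$ transition matrix with no zero row or column. Let $\hf$ be the left shift, assumed transitive. Fix $\theta\in(0,1)$. The distance between two distinct sequences is $\theta^{j}$, where $j$ is the least value of $|n|$ for which their $n$th terms differ.

Denote by $P^u\colon\hS\to\Sigma^u$ and $P^s\colon\hS\to\Sigma^s$ the projections onto the spaces of futures $(x_n)_{n\ge0}$ and pasts $(x_n)_{n\le0}$. We write $\hx=(z,x)$ with $z=P^s\hx$ and $x=P^u\hx$. Every pair with $z_0=x_0$ occurs. The \emph{local stable set} of $x\in\Sigma^u$ is $W^s_\loc(x)=(P^u)^{-1}(x)$. Put
\[
\Omega^s=\{(\hx,\hy):P^u\hx=P^u\hy\},\qquad
\Omega^u=\{(\hx,\hy):P^s\hx=P^s\hy\}.
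\]
These sets are compact, and
\begin{equation}\label{eq:contract}
d\bigl(\hf^{-n}(z,x),\hf^{-n}(z,y)\bigr)\le d(x,y)\qquad(n\ge0).
\end{equation}

\subsection{Stable and unstable holonomies}
A \emph{cocycle} is a continuous map $A\colon\hS\to GL(2,\R)$, iterated over $\hf$ as in \eqref{eq:cocycle}.

\begin{definition}
\emph{Stable and unstable holonomies} for $A$ are continuous maps $H^*\colon\Omega^*\to GL(2,\R)$, $*\in\{s,u\}$, such that $H^*_{\hx,\hx}=\Id$, $H^*_{\hy,\hat w}H^*_{\hx,\hy}=H^*_{\hx,\hat w}$ and
\begin{equation}\label{eq:hol}
H^*_{\hf^n\hx,\hf^n\hy}\,A^n(\hx)=A^n(\hy)\,H^*_{\hx,\hy},
\end{equation}
where $n\ge0$ if $*=s$ and $n\le0$ if $*=u$. Cocycles $A_k$ converge to $A$ \emph{uniformly with holonomies} if $A_k\to A$ uniformly and holonomies $H^{*,k}$ for $A_k$ and $H^*$ for $A$ can be chosen so that $H^{*,k}\to H^*$ uniformly on $\Omega^*$ for $*=s,u$.
\end{definition}

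\subsection{Product structure of measures}\label{sec:prod}
Let $\hmu$ be a fully supported $\hf$-invariant probability measure, with projections $\mu^s=P^s_*\hmu$ and $\mu^u=P^u_*\hmu$. It has \emph{local product structure} if there is a continuous $\psi\colon\hS\to(0,\infty)$ such that
\[
d\hmu(z,x)=\psi(z,x)\,d\mu^s(z)\,d\mu^u(x)
\]
on each cylinder $\{z_0=x_0=i\}$. In that case define a measure $\hmu_x$ on $W^s_\loc(x)$, for every $x\in\Sigma^u$, by
\begin{equation}\label{eq:cond}
\int\phi\,d\hmu_x=\int_{\{z\,:\,z_0=x_0\}}\phi(z,x)\,\psi(z,x)\,d\mu^s(z).
\end{equation}
Then $\hmu=\int\hmu_x\,d\mu^u(x)$, and $x\mapsto\hmu_x$ is weak-$*$ continuous. The total mass of $\hmu_x$ is $1$ for $\mu^u$-almost every $x$, hence for every $x$ by full support.

Given such measures $\hmu_k$ and $\hmu$, with densities $\psi_k$ and $\psi$, we say that $\hmu_k\to\hmu$ \emph{with product structure} if $\hmu_k\to\hmu$ in the weak-$*$ topology and $\psi_k\to\psi$ uniformly. By \eqref{eq:cond}, the conditional measures $\hmu^k_x$ of $\hmu_k$ then satisfy
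\begin{equation}\label{eq:condconv}
\hmu^k_{x^k}\to\hmu_x\qquad\text{whenever }x^k\to x.
\end{equation}

\subsection{Main theorem}
When $\hmu$ is ergodic, the theorems of Kingman and Birkhoff give
\begin{gather}
\lambda_+(A,\hmu)=\lim_{n\to\infty}\frac1n\int\log\|A^n\|\,d\hmu
=\inf_{n\ge1}\frac1n\int\log\|A^n\|\,d\hmu,\label{eq:top}\\
\lambda_+(A,\hmu)+\lambda_-(A,\hmu)=\int\log|\det A|\,d\hmu.\label{eq:sum}
\end{gather}

\begin{theorem}\label{mainthm}
Let $A_k,A\colon\hS\to GL(2,\R)$ be cocycles such that $A_k\to A$ uniformly with holonomies. Let $\hmu_k,\hmu$ be fully supported ergodic $\hf$-invariant probability measures with local product structure, such that $\hmu_k\to\hmu$ with product structure. Then
\[
\lambda_+(A_k,\hmu_k)\to\lambda_+(A,\hmu)\qquad\text{and}\qquad
\lambda_-(A_k,\hmu_k)\to\lambda_-(A,\hmu).
\]
\end{theorem}

The proof occupies Sections \ref{sec:prelim}--\ref{sec:max} and does not use Section \ref{sec:cor}.

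\section{Corollaries}\label{sec:cor}

Fix $\beta>0$. A $\beta$-H\"older cocycle $A$ is \emph{fiber-bunched} if, for some $n\ge1$,
\[
\|A^n(\hx)\|\,\|A^n(\hx)^{-1}\|\,\theta^{n\beta}<1\qquad\text{for all }\hx\in\hS.
\]
For such a cocycle, $A^n(\hy)^{-1}A^n(\hx)$ converges on $\Omega^s$ as $n\to+\infty$ and on $\Omega^u$ as $n\to-\infty$. The limits are holonomies, and they depend continuously on $A$, from the $\beta$-H\"older topology to the uniform one \cite{BGV,V1}. So Theorem \ref{mainthm} has the following consequence, which contains Theorem \ref{thm:intro}.

\begin{corollary}
Let $\hmu_k\to\hmu$ be as in Theorem \ref{mainthm}. If $A_k$ and $A$ are fiber-bunched and $A_k\to A$ in the $\beta$-H\"older norm, then $\lambda_\pm(A_k,\hmu_k)\to\lambda_\pm(A,\hmu)$.
\end{corollary}

Applications to equilibrium states and Anosov diffeomorphisms are deduced from the statement of Theorem \ref{mainthm} in \cite[Section 3]{BBB}.

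\section{Preliminary results}\label{sec:prelim}

From here on, $A_k$, $A$, $\hmu_k$ and $\hmu$ are as in Theorem \ref{mainthm}. An object defined from $(A,\hmu)$ receives an index $k$ when it is defined from $(A_k,\hmu_k)$. The value $k=\infty$ refers to $(A,\hmu)$ itself.

\subsection{Projective cocycles}
We first pass to the one-sided shift.

\begin{lemma}\label{lem:straight}
It suffices to prove Theorem \ref{mainthm} when $A_k(\hx)$ and $A(\hx)$ depend only on $P^u\hx$.
\end{lemma}

\begin{proof}
For each symbol $i$ choose $z^i\in\Sigma^s$ with $z^i_0=i$. Put $\pi(z,x)=(z^{x_0},x)$ and $S(\hx)=H^s_{\hx,\pi\hx}$. By \eqref{eq:hol},
\[
S(\hf\hx)A(\hx)S(\hx)^{-1}=H^s_{\hf\pi\hx,\,\pi\hf\hx}\,A(\pi\hx),
\]
and the right side depends only on $P^u\hx$. This conjugate cocycle has the same exponents as $A$, and it has the holonomies $S(\hy)H^*_{\hx,\hy}S(\hx)^{-1}$. Conjugate each $A_k$ in the same way. Since $S_k\to S$ uniformly, uniform convergence with holonomies is preserved.
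\end{proof}

We assume this from now on. Write $\Sigma=\Sigma^u$ and $\mu=\mu^u$, and let $f$ be the shift on $\Sigma$. The measure $\mu$ is ergodic and fully supported. Every map defined on $\Sigma$ is also regarded as a map on $\hS$, by composition with $P^u$.

We view $\Pone$ as a circle of length one, with Lebesgue measure $\omega$, and write $|I|=\omega(I)$. Inside a norm, a point of $\Pone$ stands for a unit vector spanning it. A matrix $T\in GL(2,\R)$ acts on $\Pone$ as a diffeomorphism whose derivative has absolute value
\begin{equation}\label{eq:der}
T'(v)=\frac{|\det T|}{\|Tv\|^2}\le\|T\|\,\|T^{-1}\|.
\end{equation}
On $\Sigma\times\Pone$ define
\[
F(x,v)=(fx,A(x)v),\qquad\Phi(x,v)=\log\|A(x)v\|,
\]
so that $\sum_{j=0}^{n-1}\Phi(F^j(x,v))=\log\|A^n(x)v\|$.

\subsection{Continuous families of measures}
If $\nu=(\nu_x)_{x\in\Sigma}$ is a measurable family of probability measures on $\Pone$, let $\mu\otimes\nu$ be the measure $\int\delta_x\times\nu_x\,d\mu(x)$ on $\Sigma\times\Pone$. Call $\nu$ a \emph{continuous family} if $x\mapsto\nu_x$ is weak-$*$ continuous. The constant family $\omega$ is an example. For a continuous family $\nu$ and $n\ge0$, define
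\[
(\cL^n\nu)_x=\int A^n(\hf^{-n}\hx)_*\,\nu_{\hf^{-n}\hx}\;d\hmu_x(\hx).
\]
Equivalently, for every Borel set $I\subset\Pone$,
\begin{equation}\label{eq:L}
(\cL^n\nu)_x(I)=\int\nu_{\hf^{-n}\hx}\bigl(A^{-n}(\hx)I\bigr)\,d\hmu_x(\hx).
\end{equation}
The family $\cL^n\nu$ is continuous because $x\mapsto\hmu_x$ is. Integrating over $x$ and using the invariance of $\hmu$ under $\hf^n$, we get
\begin{equation}\label{eq:push}
\mu\otimes\cL^n\nu=F^n_*(\mu\otimes\nu).
\end{equation}
Since $\mu$ has full support, a continuous family $\nu$ is determined by $\mu\otimes\nu$. Hence \eqref{eq:push} implies $\cL^n\cL^j=\cL^{n+j}$.

We say that continuous families $\nu^k$ converge \emph{uniformly} to $\nu$ if $\int\varphi\,d\nu^k_x\to\int\varphi\,d\nu_x$ uniformly in $x$, for each $\varphi\in C(\Pone)$. In that case $\nu$ is a continuous family, $\nu^k_{x^k}\to\nu_x$ whenever $x^k\to x$, and $\mu_k\otimes\nu^k\to\mu\otimes\nu$.

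\subsection{Equicontinuity}
If $x_0=y_0$ and $\phi\in C(\hS)$, then \eqref{eq:cond} gives
\begin{equation}\label{eq:compare}
\begin{split}
\Bigl|\int\phi\,d\hmu^k_x-\int\phi\,d\hmu^k_y\Bigr|
\le{}&\sup_z|\phi(z,x)-\phi(z,y)|\\
&+\|\phi\|_\infty\sup_z|\psi_k(z,x)-\psi_k(z,y)|.
\end{split}
\end{equation}
The $\psi_k$ converge uniformly, so the last supremum tends to zero with $d(x,y)$, uniformly in $k\le\infty$. We use this twice.

\begin{lemma}\label{lem:equi}
Every sequence of convex combinations of the families $\cL_k^n\omega$, $n\ge0$, $k\le\infty$, has a uniformly convergent subsequence.
\end{lemma}

\begin{proof}
Fix $\varphi\in C(\Pone)$ and put $\phi_{k,n}(\hx)=\int\varphi\bigl(A_k^n(\hf^{-n}\hx)v\bigr)\,d\omega(v)$. For $\hx=(z,x)$ and $\hy=(z,y)$, equation \eqref{eq:hol} gives
\[
A_k^n(\hf^{-n}\hy)=H\,A_k^n(\hf^{-n}\hx)\,G,\qquad
H=H^{u,k}_{\hx,\hy},\quad G=H^{u,k}_{\hf^{-n}\hy,\,\hf^{-n}\hx}.
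\]
Therefore
\[
|\phi_{k,n}(\hy)-\phi_{k,n}(\hx)|\le\|\varphi\circ H-\varphi\|_\infty+\|\varphi\|_\infty\|G_*\omega-\omega\|_{TV}.
\]
The maps $H^{u,k}$ are equicontinuous and equal $\Id$ on the diagonal. By \eqref{eq:contract}, $H$ and $G$ tend to $\Id$ as $d(x,y)\to0$, uniformly in $z$, $n$ and $k$. So the right side tends to zero uniformly. By \eqref{eq:compare}, the functions
\[
x\mapsto\int\phi_{k,n}\,d\hmu^k_x=\int\varphi\,d(\cL_k^n\omega)_x
\]
are equicontinuous, and so are their convex combinations. Now apply the Arzel\`a--Ascoli theorem for a countable dense set of $\varphi$ and take a diagonal subsequence.
\end{proof}

\begin{lemma}\label{lem:unif}
For every $\phi\in C(\hS)$, as $n\to\infty$,
\[
\int\frac1n\sum_{j=0}^{n-1}\phi\circ\hf^{-j}\,d\hmu_x\to\int\phi\,d\hmu
\qquad\text{uniformly in }x\in\Sigma.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:contract} and \eqref{eq:compare}, the left sides form a bounded equicontinuous sequence of functions of $x$. They converge in $L^1(\mu)$ to the constant on the right, by the ergodic theorem for $\hf^{-1}$. As $\mu$ has full support, this constant is their only possible uniform limit point.
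\end{proof}

\section{Reductions in the proof of Theorem \ref{mainthm}}\label{sec:red}

Write $\lambda_\pm=\lambda_\pm(A,\hmu)$. The sum of the exponents converges by \eqref{eq:sum}, and $\limsup_k\lambda_+(A_k,\hmu_k)\le\lambda_+$ by \eqref{eq:top}. Suppose that the theorem fails. After passing to a subsequence, there is $\varepsilon>0$ such that
\begin{equation}\label{eq:assume}
\lambda_+(A_k,\hmu_k)<\lambda_+-\varepsilon\qquad\text{for all }k.
\end{equation}
Since $\lambda_-(A_k,\hmu_k)\le\lambda_+(A_k,\hmu_k)$, convergence of the sum then forces $\lambda_-<\lambda_+$.

\subsection{Averages of Lebesgue measure}
By \eqref{eq:top} and \eqref{eq:assume} we can choose $n_k\to\infty$ with $\frac1{n_k}\int\log\|A_k^{n_k}\|\,d\mu_k\le\lambda_+-\varepsilon$. Define
\[
m^k=\frac1{n_k}\sum_{j=0}^{n_k-1}\cL_k^j\omega.
\]
By Lemma \ref{lem:equi} we may assume that $m^k$ converges uniformly to a continuous family $m$.

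\begin{lemma}\label{lem:avg}
These families have the following properties.
\begin{enumerate}
\item[(a)] No measure $m^k_x$ has an atom.
\item[(b)] For each $N\ge1$ there is $L>0$ such that $m^k_x\le(\cL_k^Nm^k)_x+L\omega$ for all $k\in\N$ and $x\in\Sigma$.
\item[(c)] The measure $\mu\otimes m$ is $F$-invariant, and $\int\Phi\,d(\mu\otimes m)<\lambda_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K=\sup_{k,x}\|A_k(x)\|\,\|A_k(x)^{-1}\|<\infty$. By \eqref{eq:der} and \eqref{eq:L} we have $(\cL_k^j\omega)_x\le K^j\omega$, which proves (a). Together with the telescoping identity
\[
m^k-\cL_k^Nm^k=\frac1{n_k}\sum_{j=0}^{N-1}\bigl(\cL_k^j\omega-\cL_k^{n_k+j}\omega\bigr),
\]
it also proves (b), with $L=NK^N$.

By this identity for $N=1$ and by \eqref{eq:push}, the measure $\mu_k\otimes m^k$ is within $2/n_k$ of its image under $F_k$ in total variation. Again by \eqref{eq:push},
\[
\int\Phi_k\,d(\mu_k\otimes m^k)
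=\frac1{n_k}\iint\log\|A_k^{n_k}(x)v\|\,d\omega(v)\,d\mu_k(x)\le\lambda_+-\varepsilon.
\]
Since $F_k\to F$ and $\Phi_k\to\Phi$ uniformly, (c) follows on letting $k\to\infty$.
\end{proof}

\subsection{A continuous invariant direction}
We use the theorem of Oseledets in the following form \cite[Chapter 3]{V2}. Since $\lambda_-<\lambda_+$, there is a measurable map $E\colon\Sigma\to\Pone$ such that, for $\mu$-almost every $x$, we have $A(x)E(x)=E(fx)$ and
\begin{equation}\label{eq:osel}
\lim_{n\to\infty}\frac1n\log\|A^n(x)v\|=
\begin{cases}\lambda_-&\text{if }v=E(x),\\ \lambda_+&\text{if }v\ne E(x).\end{cases}
\end{equation}

\begin{proposition}\label{prop:q}
There are $\alpha>0$ and a continuous map $q\colon\Sigma\to\Pone$, equal to $E$ almost everywhere, such that for every $x\in\Sigma$,
\[
A(x)q(x)=q(fx)\qquad\text{and}\qquad m_x(\{q(x)\})\ge\alpha.
\]
\end{proposition}

\begin{proof}
The graph of $E$ is $F$-invariant up to a null set, so the restriction of $\mu\otimes m$ to it is an invariant measure. Its projection to $\Sigma$ is $f$-invariant and has density $m_x(\{E(x)\})$ with respect to $\mu$. By ergodicity this density is almost everywhere a constant $\alpha$. Birkhoff's theorem and \eqref{eq:osel} give
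\[
\int\Phi\,d(\mu\otimes m)=\alpha\lambda_-+(1-\alpha)\lambda_+,
\]
so $\alpha>0$ by Lemma \ref{lem:avg}(c). Write
\begin{equation}\label{eq:split}
\mu\otimes m=\alpha\,\mu\otimes\delta_E+(1-\alpha)\,\mu\otimes\eta,
\end{equation}
where $\eta$ is a measurable family of probability measures with $\eta_x(\{E(x)\})=0$. If $\alpha=1$, take $\eta=\omega$.

For almost every $x$ and all $v,w\ne E(x)$,
\[
|\sin\angle(A^n(x)v,A^n(x)w)|\le\frac{|\det A^n(x)|}{\|A^n(x)v\|\,\|A^n(x)w\|}
=e^{n(\lambda_--\lambda_+)+o(n)}\to0.
\]
So $g(F^n(x,v))-g(F^n(x,w))\to0$ for each continuous function $g$ on $\Sigma\times\Pone$. Integrate against $d\eta_x(v)\,d\omega(w)\,d\mu(x)$. Dominated convergence and \eqref{eq:push} show that $F^n_*(\mu\otimes\eta)-\mu\otimes\cL^n\omega\to0$ in the weak-$*$ topology.

By Lemma \ref{lem:equi}, a subsequence of $\cL^n\omega$ converges uniformly to a continuous family $\nu$. Apply $F^n_*$ to \eqref{eq:split} and pass to the limit along this subsequence. Since $\mu\otimes m$ and $\mu\otimes\delta_E$ are invariant, we obtain
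\[
\alpha^{-1}\bigl(m_x-(1-\alpha)\nu_x\bigr)=\delta_{E(x)}
\]
for almost every $x$, hence on a dense set. The left side is continuous in $x$, and the Dirac masses form a weak-$*$ compact set homeomorphic to $\Pone$. So the left side equals $\delta_{q(x)}$ for every $x$, with $q$ continuous. In particular $m_x\ge\alpha\delta_{q(x)}$. The relation $A(x)q(x)=q(fx)$ holds almost everywhere, and therefore everywhere.
\end{proof}

\section{The maximum principle}\label{sec:max}

We now show that the atoms found in Proposition \ref{prop:q} are incompatible with parts (a) and (b) of Lemma \ref{lem:avg}.

\subsection{Backward contraction at $q$}
Let $D_n(\hx)=(A^{-n}(\hx))'(q(\hx))$ be the derivative of the $n$th backward iterate at $q$. It is a positive continuous function on $\hS$.

\begin{lemma}\label{lem:moment}
There are $N\ge1$ and $s\in(0,1)$ such that $\int D_N^s\,d\hmu_x<1$ for every $x\in\Sigma$.
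\end{lemma}

\begin{proof}
By \eqref{eq:der} and the invariance of $q$,
\[
\log D_1(\hf\hx)=2\Phi(x,q(x))-\log|\det A(x)|,\qquad x=P^u\hx.
\]
Birkhoff's theorem and \eqref{eq:osel} give $\int\Phi(x,q(x))\,d\mu=\lambda_-$. Hence $\int\log D_1\,d\hmu=\lambda_--\lambda_+<0$. By the chain rule, $\log D_n=\sum_{j=0}^{n-1}\log D_1\circ\hf^{-j}$. Lemma \ref{lem:unif} therefore provides $N$ with $\int\log D_N\,d\hmu_x\le-1$ for all $x$. As $\log D_N$ is bounded, $\int D_N^s\,d\hmu_x\le1-s+O(s^2)$ as $s\downarrow0$, uniformly in $x$.
\end{proof}

\subsection{Choice of parameters}
Fix $N$ and $s$ as in Lemma \ref{lem:moment}, and $L$ as in Lemma \ref{lem:avg}(b). We will use the following fact. If probability measures $\rho_j$ on $\Pone$ converge to $\rho$, and compact sets $Z_j$ converge to $Z$ in the Hausdorff distance, then
\begin{equation}\label{eq:usc}
\limsup_j\rho_j(Z_j)\le\rho(Z).
\end{equation}
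To see this, apply the portmanteau theorem to closed neighborhoods of $Z$ and let them shrink to $Z$.

Put
\[
a=\sup_{x\in\Sigma}m_x(\{q(x)\})\ge\alpha.
\]

\begin{lemma}\label{lem:r}
There is $r\in(0,\frac14)$ such that $m_x(\{v\})<a$ whenever $x\in\Sigma$ and $0<d(v,q(x))\le r$.
\end{lemma}

\begin{proof}
Otherwise there are points $x^j\to x$ and $v_j\to q(x)$ with $v_j\ne q(x^j)$ and $m_{x^j}(\{v_j\})\ge a$. The sets $Z_j=\{v_j,q(x^j)\}$ converge to $\{q(x)\}$ and satisfy $m_{x^j}(Z_j)\ge a+\alpha$. By \eqref{eq:usc}, $m_x(\{q(x)\})\ge a+\alpha$, contrary to the definition of $a$.
\end{proof}

Let $\cI$ be the compact space of pairs $(x,I)$, where $x\in\Sigma$ and $I$ is a closed arc, possibly a point, contained in the closed ball of radius $r$ about $q(x)$. For $C>0$ and $k\in\N$ define
\[
M_k(C)=\max_{(x,I)\in\cI}\bigl(m^k_x(I)-C|I|^s\bigr).
\]
The maximum is attained, because the function is upper semicontinuous by \eqref{eq:usc}.

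\subsection{Key proposition}
For suitable $C$, the maximizing arcs are nondegenerate and shrink to $q$.

\begin{proposition}\label{prop:key}
After passing to a subsequence, there are numbers $C_k\to\infty$, pairs $(x^k,I_k)\in\cI$ attaining $M_k(C_k)$ and a point $x^*\in\Sigma$ such that
\[
|I_k|>0,\qquad x^k\to x^*,\qquad I_k\to\{q(x^*)\}.
\]
\end{proposition}

\begin{proof}
Fix $C$, $x$ and $\delta\in(0,r)$, and test the maximum on the closed ball of radius $\delta$ about $q(x)$. Its interior contains $q(x)$, and $m^k_x\to m_x$, so
\[
\liminf_kM_k(C)\ge m_x(\{q(x)\})-C(2\delta)^s.
\]
Let $\delta\to0$ and take the supremum over $x$. This gives $\liminf_kM_k(C)\ge a$ for every $C$. We can therefore choose $k_1<k_2<\cdots$ with $M_{k_j}(j)>(1-\frac1j)a$. Keep only these indices and set $C_{k_j}=j$. Then $M_k(C_k)>0$ and $\liminf_kM_k(C_k)\ge a$.

Let $(x^k,I_k)$ attain $M_k(C_k)$. Since the maximum is positive and $m^k_{x^k}$ has no atoms, $I_k$ is not a point. Positivity also gives $C_k|I_k|^s\le1$, so $|I_k|\to0$. Along a further subsequence, $x^k\to x^*$ and $I_k\to\{v\}$, where $d(v,q(x^*))\le r$. By \eqref{eq:usc},
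\[
m_{x^*}(\{v\})\ge\limsup_km^k_{x^k}(I_k)\ge\liminf_kM_k(C_k)\ge a.
\]
Lemma \ref{lem:r} now forces $v=q(x^*)$.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm}}
Write $M_k=M_k(C_k)$. We compare the maximizing arc $I_k$ with its preimages
\[
J_k(\hx)=A_k^{-N}(\hx)I_k,\qquad\hx\in W^s_\loc(x^k).
\]
Since $N$ is fixed, the projective maps $A_k^{-N}(\hx)$ converge to $A^{-N}(\hx)$ in the $C^1$ topology, uniformly in $\hx\in\hS$. Moreover $\sup_{v\in I_k}d(v,q(x^k))\to0$, and $A^{-N}(\hx)q(\hx)=q(\hf^{-N}\hx)$. Hence, uniformly in $\hx\in W^s_\loc(x^k)$,
\[
\sup_{v\in J_k(\hx)}d\bigl(v,q(\hf^{-N}\hx)\bigr)\to0
\qquad\text{and}\qquad
\frac{|J_k(\hx)|}{|I_k|}-D_N(\hx)\to0.
\]

By the first limit, for large $k$ all the pairs $(P^u\hf^{-N}\hx,J_k(\hx))$ belong to $\cI$. Thus
\begin{equation}\label{eq:competitor}
m^k_{\hf^{-N}\hx}(J_k(\hx))\le M_k+C_k|J_k(\hx)|^s.
\end{equation}
By the second limit, \eqref{eq:condconv} and Lemma \ref{lem:moment},
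\begin{equation}\label{eq:shorter}
\int|J_k(\hx)|^s\,d\hmu^k_{x^k}(\hx)=(\tau+o(1))\,|I_k|^s,
\qquad\tau=\int D_N^s\,d\hmu_{x^*}<1.
\end{equation}
Now apply Lemma \ref{lem:avg}(b) and \eqref{eq:L}, followed by \eqref{eq:competitor} and \eqref{eq:shorter}:
\begin{align*}
M_k+C_k|I_k|^s=m^k_{x^k}(I_k)
&\le\int m^k_{\hf^{-N}\hx}(J_k(\hx))\,d\hmu^k_{x^k}(\hx)+L|I_k|\\
&\le M_k+(\tau+o(1))\,C_k|I_k|^s+L|I_k|.
\end{align*}
Subtract $M_k$ and divide by $C_k|I_k|^s>0$. Since $|I_k|^{1-s}\le1$, we get
\[
1\le\tau+o(1)+L/C_k.
\]
This is false for large $k$. So \eqref{eq:assume} is impossible, and Theorem \ref{mainthm} is proved. \qed

\end{document}
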